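\documentclass{article}
\usepackage{amssymb}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Blow-analytic Types of Real Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two germs of real analytic plane curves are blow-analytically equivalent if one is carried onto the other by a homeomorphism of the plane which becomes an analytic isomorphism after blowing up points. Kobayashi and Kuo proved that all curves with one branch are equivalent. We classify the curves with any number of branches. The complete invariant is a two-coloured chord diagram together with a tree. It is preserved by every homeomorphism which permutes the analytic branches, so the arc-analytic and the blow-analytic classifications coincide. We then describe all diagrams that occur and count the classes.
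\end{abstract}

\section{Main result}
A \emph{branch} is the image of an injective analytic map germ $(\bR,0)\to(\bR^2,0)$. The origin divides it into two \emph{half-branches}. A \emph{curve} is a finite union of branches, that is, a one-dimensional germ of a real analytic subset of the plane. A germ of a homeomorphism $h$ of $(\bR^2,0)$ is \emph{blow-analytic} if $h\circ\pi=\pi'\circ\Phi$, where $\pi$, $\pi'$ are compositions of blow-ups at points over the origin and $\Phi$ is an analytic isomorphism (see \cite{Kuo}, \cite{KP}). Two curves are \emph{blow-analytically equivalent} if such an $h$ maps one onto the other.

Kobayashi and Kuo \cite{KK} discovered that every branch is equivalent to a line. The classification problem for several branches was taken up by Kobayashi and by Valle, who obtained standard forms of resolution graphs and a finiteness theorem (see \cite{V1}, \cite{V2}). In this paper we solve it for every number of branches.

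Let $X$ be a curve with at least two branches. Mark its half-branches on a small circle around the origin and join the two halves of every branch by a chord. This is the \emph{chord diagram} of $X$.

Take a resolution $\pi$ of $X$. The set $E=\pi^{-1}(0)$ is a union of circles. The strict transforms of the branches are smooth and disjoint, and they cross $E$ transversally at smooth points. Any branch whose strict transform crosses a circle $v$ in this way is a \emph{curvette} of $v$. The \emph{weight} of $v$ is $1\in\bZ/2$ if $v$ is one-sided and $0$ otherwise. The circles and the branches of $X$ are the vertices of the dual graph, which is a tree. The smallest subtree containing all branches is the \emph{trunk}. The components which remain after deleting the trunk are the \emph{tails}. A tail is \emph{even} if its intersection matrix over $\bZ/2$, with the weights on the diagonal, is singular.

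For every even tail, attached to a circle $v$ of the trunk, choose a branch whose strict transform meets the tail and whose chord crosses the chord of a curvette of $v$. Call these new branches \emph{white} and the branches of $X$ \emph{black}. Let $\widehat X$ be the union of all of them.

\begin{Definition}
The diagram $\Delta(X)$ consists of the coloured chord diagram of $\widehat X$ and of the trunk of $\widehat X$ with all vertices of valence two suppressed. The leaves of this tree are the chords. An isomorphism of diagrams is a bijection of the marked points which preserves or reverses the cyclic order, respects chords and colours, and induces an isomorphism of the trees.
\end{Definition}

We shall see in Lemma~\ref{L:white} that white branches exist and that $\Delta(X)$ does not depend on the choices made. Our main theorem is the following.

\begin{Theorem}\label{Th:main}
For curves $X$, $Y$ with at least two branches the following conditions are equivalent:
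\begin{description}
\item[(i)] $X$ and $Y$ are blow-analytically equivalent,
\item[(ii)] $Y=h(X)$ for a germ of a homeomorphism $h$ of $(\bR^2,0)$ such that $h$ and $h^{-1}$ map every branch onto a branch,
\item[(iii)] the diagrams $\Delta(X)$ and $\Delta(Y)$ are isomorphic.
\end{description}
Moreover, every isomorphism $\Delta(X)\to\Delta(Y)$ agrees on the half-branches of $X$ with some blow-analytic homeomorphism.
\end{Theorem}

If $h$ and $h^{-1}$ are arc-analytic, that is, take analytic arcs to analytic arcs, then they map branches onto branches. Hence Theorem~\ref{Th:main} also gives the arc-analytic classification.

\begin{Example}
The curves $xy(y-x)(y+x)=0$ and $xy(y-x)(y-x^3)=0$ have resolutions without tails, and both chord diagrams consist of four pairwise crossing chords. The first tree has one inner vertex and the second has two. The curves are not equivalent.
\end{Example}

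\begin{Example}\label{Ex:2}
Let $X_\pm$ be the union of the line $x=0$ and the branch
$$ x=t^8,\qquad y=t^{12}\pm t^{14}+t^{15}. $$
The curves $X_+$ and $X_-$ have the same chord diagram and the same weighted dual graph. There are three tails, each of them a single circle of weight $0$. As white branches we may take their curvettes $(t,0)$, $(t^2,t^3)$ and $(t^4,t^6+t^7)$, which are attached to the trunk in this order. The two branches of $X_+$ lie on the same side of the middle white branch $y^2=x^3$, while those of $X_-$ lie on different sides. Hence $X_+$ and $X_-$ are not equivalent.
\end{Example}

Thus the weighted dual graph does not determine the class, already for two branches.

\section{Enumeration of classes}
Consider any chord diagram with at least two chords, coloured black and white, and a tree $T$ without vertices of valence two whose leaves are the chords. Every edge of $T$ divides the chords into two sets. A maximal run of cyclically consecutive ends of chords from one of these sets is a \emph{block} of the edge. Suppose that

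\begin{description}
\item[(A1)] every edge has exactly two blocks on each side.
\end{description}

Let $v$ be an inner vertex. For every edge at $v$ shrink each of the two blocks on its far side to a point and join these two points by a chord. We get a chord diagram $\Delta_v$. Call it a \emph{clique} if all its chords cross each other. Call it a \emph{star} if one chord, the \emph{centre}, crosses all the others and there are no further crossings. The whole diagram is \emph{admissible} if it satisfies (A1) and

\begin{description}
\item[(A2)] every $\Delta_v$ is a clique or a star,
\item[(A3)] every white chord is the centre of a star $\Delta_v$.
\end{description}

\begin{Theorem}\label{Th:real}
The diagrams of curves with at least two branches are exactly the admissible diagrams.
\end{Theorem}

Denote by $N(n,k)$ the number of blow-analytic classes of curves with $n$ branches and $k$ even tails. The number $k$ is the invariant $\mu'$ of \cite{V1}. Valle proved there that $N(n,k)$ is finite. For $n=3$ she bounded the number of standard forms of dual graphs and listed them for $k\leq2$. Theorems~\ref{Th:main} and~\ref{Th:real} give exact formulas.

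\begin{Theorem}\label{Th:count}
\textbf{(a)} Let $R(n,k)$, $n\geq2$, be the coefficient of $x^{n-1}y^k$ in the power series $F$ without constant term defined by
$$ F=x+\sum_{j\geq2}\left(2F^j+jF^{j-1}(F+y)\right). $$
The sum of $1/|\mathrm{Aut}\,\Delta(X)|$ over the classes counted by $N(n,k)$ equals $R(n,k)/4n$. Moreover $R(n,k)/4n\leq N(n,k)\leq R(n,k)$.

\textbf{(b)} $N(2,0)=N(2,1)=1$ and $N(2,k)=2^{k-3}+2^{\lfloor(k-3)/2\rfloor}$ for $k\geq2$.

\textbf{(c)} The numbers $N(3,k)=2,4,12,35,105,288,\dots$ are given by
$$ \sum_{k\geq0}N(3,k)y^k=\frac{4+3y}{12(1-2y)^3}+\frac{2+2y+y^2}{2(1-2y^2)}+\frac{1}{6(1-2y^3)}+\frac{2+3y}{4}. $$
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{Th:count}]
By Theorems~\ref{Th:main} and~\ref{Th:real} we have to count admissible diagrams with $n$ black and $k$ white chords.

\textbf{(a)} Root a diagram by choosing an end of a black chord and an orientation of the circle. There are $4n$ choices and the automorphisms permute them freely. So it suffices to show that $F$ counts rooted diagrams, where $x$ marks the black chords other than the root and $y$ marks the white chords.

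Deleting the root chord leaves an ordered pair of linearly ordered blocks with their chords and a rooted tree. We call this a \emph{filling}. The diagram with two chords gives the term $x$. In any other diagram the root is attached to a vertex $v$ with $j\geq2$ further edges. There is one rooted clique with $j+1$ chords and one star rooted at its centre. A star has four symmetries, so there are $4j/4=j$ stars rooted at another chord. The diagram is obtained from $\Delta_v$ by substituting a filling for each of the $j$ chords other than the root, except that a centre may instead remain as a white chord. Every such substitution preserves (A1)--(A3). This is the equation for~$F$.

\textbf{(b)} Call a filling with one black chord a \emph{leg}. By (a) the generating series of legs is $L(y)=1/(1-2y)$. A leg which is not a single chord has blocks $(B_1wB_2,\,w)$ or $(w,\,B_1wB_2)$, where $w$ is a white chord and $(B_1,B_2)$ is a leg.

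Hence a diagram with $n=2$ is built from two crossing chords $w_0$, $w_1$ by adding $w_2,\dots,w_{k+1}$ in turn, each as a short chord around one of the two ends of the preceding chord. The chords $w_0$ and $w_{k+1}$ are black. The choices for $w_2$ and $w_3$ are absorbed by the symmetries of the first two chords. The other choices are recorded by saying, for $i=2,\dots,k-1$, whether $w_{i-2}$ and $w_{i+2}$ lie on the same side of $w_i$. Exchanging the black chords reverses this sequence. Thus for $k\geq2$ we count binary words of length $k-2$ up to reversal, which gives (b).

\textbf{(c)} Let $v$ be the vertex where the paths between the three black leaves meet. Then $\Delta_v$ is a clique with three chords, a star with three chords, or a star with four chords and white centre. The diagram arises by substituting three legs, and we count the orbits of the symmetry group of $\Delta_v$ by Burnside's lemma.

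A symmetry exchanging the two blocks of a leg fixes only the single chord, because the blocks of other legs have different sizes. The symmetry reversing each block exchanges $B_1$ and $B_2$. So it fixes exactly the legs with at most one white chord, which contribute $1+2y$. Put $L_i=L(y^i)$.

For the clique the identity contributes $L_1^3$, the two rotations of order three contribute $L_3$ each, and the other three rotations $1$ each. Three reflections contribute $(1+2y)L_2$ each and the other three $L_2$ each. For a star the symmetries are the identity, the reflection fixing the ends of the centre, the other reflection, and the half-turn. With three chords they contribute $L_1^3$, $1+2y$, $L_2$, $L_2$. With a white centre they contribute $y$ times $L_1^3$, $1$, $(1+2y)L_2$, $L_2$. The required series is therefore
\begin{eqnarray*}
&&\frac{L_1^3+2L_3+3+6(1+y)L_2}{12}+\frac{L_1^3+1+2y+2L_2}{4}\\
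&&\qquad{}+y\,\frac{L_1^3+1+2(1+y)L_2}{4},
\end{eqnarray*}
which simplifies to (c).
\end{proof}

\section{Proofs}
We first show that the diagram can be recovered from the cyclic order on all half-branches. Then we rebuild a resolution surface from the diagram.

\subsection{Models}
A \emph{model} is a germ of a real analytic surface $M$ along a curve $E$, obtained from the blow-up of the origin by finitely many blow-ups at points of the exceptional curve and inverse operations. We require that at every step $E$ is a non-empty union of smooth circles with normal crossings whose dual graph is a tree. A blow-up changes the weight of every circle through its centre, and the new circle has weight $1$.

We identify $M\setminus E$ with the punctured plane and a circle with its strict transforms. Branches of the plane correspond to branches at points of $E$ which are not contained in $E$. Resolved curves, trunks and tails are defined in a model as in Section~1.

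Any two iterated blow-ups of one surface are dominated by a third. By induction every model is dominated by an iterated blow-up of the plane. For the same reason an analytic isomorphism of models induces a blow-analytic homeomorphism of $(\bR^2,0)$.

The next lemma is known (compare \cite{KP}, Section~1.3). We include a proof.

\begin{Lemma}\label{L:an}
Let $D$ be a normal crossing curve in an analytic surface $M$, consisting of a finite connected union $E$ of circles and of finitely many germs of arcs crossing $E$. Let $(M',D',E')$ be another such triple. If the triples are homeomorphic as germs along $E$ and $E'$, then they are analytically isomorphic, with the same correspondence of the halves of the arcs.
\end{Lemma}

\begin{proof}
Choose analytic isomorphisms between corresponding components of $D$ and $D'$ which agree with the homeomorphism at the crossings and in orientation. Near each crossing extend them as a product, using coordinates in which the curves are the axes. Extend further by tubular neighbourhoods; this is possible because the homeomorphism matches the sides of every arc of $E$ consistently. We get a smooth diffeomorphism of germs $H$ which is analytic on $D$.

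Embed $M'$ in $\bR^N$ by \cite{Gr} and let $\rho$ be an analytic retraction of a neighbourhood onto $M'$. The ideal sheaf of $D$ is coherent. By Theorems A and B of \cite{Ca} it is generated near $E$ by finitely many analytic functions $g_j$, and $H|_D$ extends to an analytic map $G:M\to\bR^N$. A smooth function vanishing on the coordinate axes is divisible by the product of the coordinates. So a partition of unity gives $H=G+\sum g_ju_j$ with smooth $u_j$. Take analytic $\tilde u_j$ which are $C^1$-close to $u_j$ near $E$. The analytic map $\rho\circ(G+\sum g_j\tilde u_j)$ equals $H$ on $D$ and has invertible differential along $E$. Hence it is an isomorphism of germs.
\end{proof}

In particular a one-sided circle has the same analytic neighbourhood as the exceptional circle of a blow-up, so it can be contracted. If in a model it meets one or two other circles, the result is again a model.

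\subsection{Directions and mirrors}
Let $\cal H$ be the cyclically ordered set of all half-branches. Cut a model $M$ along $E$. Since $M\setminus E$ is a punctured disc, we get a surface with corners whose boundary $\Sigma$ is one circle. The gluing map $\kappa:\Sigma\to E$ is two-to-one over smooth points and four-to-one over crossings.

Every half-branch ends at a point of $\Sigma$. The resulting map $\sigma:{\cal H}\to\Sigma$ is surjective and weakly preserves the cyclic order. So the preimages of points and arcs are intervals of $\cal H$, and the images of intervals are connected. We shall often use the following fact.

\begin{description}
\item[$(*)$] Two distinct points of $\Sigma$ have the same image under $\kappa$ if and only if they are the ends of the two halves of some branch.
\end{description}

Indeed, at a smooth point of $E$ take a curvette. At a crossing take the arcs $(t,\pm t)$, $(t,\pm t^2)$, $(\pm t^2,t)$ in coordinates in which $E$ is the union of the axes.

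Let $v$ be a circle of $E$ and let $p\in v$. Denote by $U_p$ the connected component of $p$ in $(E\setminus v)\cup\{p\}$. It is the point $p$ or a tree of circles. The set of branches whose strict transforms meet $U_p$ is a \emph{direction} at $v$. The partition of all branches into directions at $v$ is not changed by blow-ups.

If $p$ is a smooth point then $\kappa^{-1}(U_p)$ consists of two points. If $p$ is a crossing then $\kappa^{-1}(U_p)$ is a union of closed arcs whose endpoints are the four corners over $p$, so there are two arcs. In both cases we speak of the two \emph{arcs of the direction}. Travelling along $\Sigma$ we arrive at $p$ along $v$, run through one of these arcs, and then either continue along $v$ or turn back. The two arcs pair off the four corners, so they behave alike. If we turn back, the direction is called a \emph{mirror}.

\begin{Lemma}\label{L:mirror}
\textbf{(a)} There is at most one mirror at $v$. If there is none, the arcs of any two directions alternate on $\Sigma$. If there is one, the arcs of two directions alternate exactly when one of the two is the mirror.

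\textbf{(b)} The direction of $p$ is a mirror if and only if $p$ is a crossing and the intersection matrix of $U_p$ over $\bZ/2$ is singular. Its corank is then one.
\end{Lemma}

\begin{proof}
Shrink the arcs of all directions at $v$ to points. Then $\Sigma$ becomes a circle which maps two-to-one onto $v$. The map folds over the mirrors and is locally injective elsewhere. If there were at least two mirrors, its image would be trapped between two consecutive ones, which is impossible. With no mirror it is a connected double covering. With one mirror $p$ it goes from $p$ once around $v$ and then back. This proves (a).

Let $p$ be a crossing and let $N$ be a regular neighbourhood of $U_p$. We obtain $\partial N$ from the two arcs of the direction by identifying the corners over $p$ which are adjacent to the same half of $v$. So $\partial N$ has two components for a mirror and one otherwise. The circles of $U_p$ form a basis of $H_1(N;\bZ/2)$. The intersection form of a compact connected surface with $b\geq1$ boundary components has corank $b-1$. This proves (b).
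\end{proof}

The half-branches of a direction form two maximal intervals of $\cal H$, namely the preimages of its arcs. Hence by (a) the mirrors at $v$ are determined by the partition into directions and the cyclic order of $\cal H$. In particular they do not depend on the model.

Let $v$ be a circle of some model such that a curve $X$ has branches in at least two directions at $v$. A mirror at $v$ which contains no branch of $X$ is called an \emph{empty mirror} of $X$.

\begin{Lemma}\label{L:white}
In every model which resolves $X$, the even tails correspond bijectively to the empty mirrors of $X$. The possible white branches of an even tail are the branches with one half ending in each arc of the mirror. They exist, and $\Delta(X)$ is independent of all choices.
\end{Lemma}

\begin{proof}
A circle of the model lies on the trunk if and only if $X$ has branches in two of its directions. So by Lemma~\ref{L:mirror}(b) the empty mirrors at the circles of the model are the even tails. Any other circle appears after further blow-ups. If it lies on the trunk, it is created at the common point of two curves of the trunk. At that moment its directions without branches of $X$ belong to smooth points of $E$, so they are not mirrors. This proves the first assertion, and the second follows from Lemma~\ref{L:mirror}(a).

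The images under $\kappa$ of the two arcs of a mirror are closed and cover the connected set $U_p$. Hence they meet, and $(*)$ gives a white branch. The arcs of the empty mirrors are pairwise disjoint and no half-branch of $X$ ends in them. So the chord diagram of $\widehat X$ does not depend on the white branches. The tree is obtained from the trunk of $X$ by attaching one leaf at each circle with an empty mirror and suppressing the vertices of valence two. Finally, a blow-up changes a trunk at most by subdividing an edge.
\end{proof}

\subsection{Splits}
For a finite set $S$ of at least two branches let $T(S)$ be its trunk with the vertices of valence two suppressed. For distinct branches write $ab|cd$ if, in a resolution, the path from $a$ to $b$ is disjoint from the path from $c$ to $d$. A finite tree without vertices of valence two is determined by this relation on its leaves (see \cite{SS}, Chapter~6).

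\begin{Definition}
A split is a partition of $\cal H$ into four consecutive intervals $I_1$, $J_1$, $I_2$, $J_2$ with the following properties. Every branch has both halves in $I_1\cup I_2$ or both halves in $J_1\cup J_2$. Some branch joins $I_1$ to $I_2$, and some branch joins $J_1$ to $J_2$. The split separates two branches if one lies in $I_1\cup I_2$ and the other in $J_1\cup J_2$.
\end{Definition}

\begin{Lemma}\label{L:split}
We have $ab|cd$ if and only if no split separates both $a$ from $b$ and $c$ from $d$.
\end{Lemma}

\begin{proof}
Take a resolution of the four branches. Suppose that $ab|cd$ and that some split separates both pairs. After blowing up crossings we may assume that the two paths are at distance at least five. So there are five crossings $q$ such that $a$, $b$ meet one component of $E\setminus\{q\}$ and $c$, $d$ meet the other.

The fibres of $\sigma$ are disjoint intervals, so all but at most four of them are contained in single intervals of the split. Choose $q$ such that this holds for all four corners over $q$. By $(*)$ these four fibres lie together in $I_1\cup I_2$ or in $J_1\cup J_2$, say in $I_1\cup I_2$. Then $\kappa\sigma(J_1)$ and $\kappa\sigma(J_2)$ are connected subsets of $E\setminus\{q\}$. They meet, because a branch joins $J_1$ to $J_2$. But $J_1\cup J_2$ contains one of $a$, $b$ and one of $c$, $d$, so its image meets both components of $E\setminus\{q\}$. This is a contradiction.

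Suppose now that the two paths have a common circle $v$. Let $p_a\neq p_b$ and $p_c\neq p_d$ be the points of $v$ whose directions contain the four branches. There is a closed arc $A\subset v$, ending at two smooth points of $E$, which contains exactly one point of each pair. Indeed, if the pairs share a point, take a short arc around it. Otherwise take an arc around two neighbouring points from different pairs.

The sets $E_1=\bigcup_{p\in A}U_p$ and $E_2=E\setminus E_1$ are connected. The four points over the ends of $A$ divide $\Sigma$ into four arcs, lying alternately over $E_1$ and $E_2$. Since $\kappa$ is a closed map, the images of the two arcs over $E_i$ are closed in $E_i$. They cover $E_i$, so they meet, and by $(*)$ a branch joins the two arcs. Hence the preimages of the four arcs under $\sigma$ form a split which separates both pairs.
\end{proof}

\begin{Corollary}\label{C:inv}
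Let $h$ be a germ of a homeomorphism such that $h$ and $h^{-1}$ map branches onto branches. Then $h$ induces an isomorphism $T(S)\to T(h(S))$ for every $S$. For every circle $v$ there is a circle $v'$ such that $h$ maps the directions at $v$ onto the directions at $v'$, preserving the property of being a mirror.
\end{Corollary}

\begin{proof}
The map $h$ permutes $\cal H$, preserving or reversing the cyclic order, and respects branches. So it permutes the splits. By Lemma~\ref{L:split} it preserves the relation $ab|cd$, which gives the first assertion.

Take $a$, $b$, $c$ in three different directions at $v$. Let $v'$ be the circle at which the paths between $h(a)$, $h(b)$, $h(c)$ meet. For any branches $d$, $e$ the isomorphism of trees for $S=\{a,b,c,d,e\}$ sends $v$ to $v'$. So $d$, $e$ are in one direction at $v$ if and only if $h(d)$, $h(e)$ are in one direction at $v'$. Mirrors are preserved by Lemma~\ref{L:mirror}(a).
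\end{proof}

\subsection{Removing tails}
The following contraction argument goes back to Kobayashi and Kuo \cite{KK}.

\begin{Lemma}\label{L:tail}
Let $p$ be a point of a circle $v$. By blow-ups and contractions inside $U_p$ one can reduce $U_p$ to a single circle of weight $0$ if its direction is a mirror, and to a point otherwise.
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:mirror}(b) it is enough to reach one of these two forms. We use induction on the number of circles in $U_p$. Let $w$ be the circle crossing $v$ at $p$. Reduce all directions at $w$ except the one leading to $v$. There is at most one mirror at $w$. So now $w$ meets, besides $v$, at most one circle $z$, which has weight $0$ and meets only $w$.

If there is no $z$, then either $w$ has weight $0$ or we contract it. Suppose that $z$ is present. If $w$ has weight $0$, blow up $w\cap z$ and contract $z$. We get the same configuration with $w$ of weight $1$. Contract $w$. Then $z$ has weight $1$ and we contract it too.
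\end{proof}

\begin{Corollary}\label{C:tail}
For a suitable choice of white branches, $\widehat X$ is resolved in a model in which it has no tails.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{L:tail} to every tail in a resolution of $X$. The curve $X$ stays resolved. Every even tail becomes a single two-sided circle and the other tails disappear. The two sides of such a circle are the two arcs of the mirror, so we may take its curvette as the white branch.
\end{proof}

\subsection{Models without tails}\label{S:words}
Let a curve $Z$ with $m\geq2$ branches be resolved without tails in a model $M$. Let $D$ be the union of $E$ and the strict transform of $Z$. Cutting $M$ along $D$ gives $2m$ \emph{sectors}, one for every two consecutive half-branches.

The boundary of a sector comes in along a branch $a$, turns at every crossing of $D$, and goes out along a branch $b$. Every circle carries at least two crossings of $D$, so consecutive crossings on this boundary are different. Hence the corresponding walk in the dual graph never turns back, and it is the path from $a$ to $b$. We call it the \emph{route} of the sector. As a path in $T(Z)$, the route depends only on the chord diagram and the tree.

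An edge $e$ of $T(Z)$ is a chain $c_0,\dots,c_r$, $r\geq1$, of components of $D$. At each crossing $c_{i-1}\cap c_i$ every sector whose route contains $e$ occupies exactly one corner. So the set $Q(e)$ of these sectors has four elements.

Near such a crossing the two halves of $c_i$ divide $Q(e)$ into two pairs of sectors facing each other. Denote this pairing by $P_i$. For $0<i<r$ the circle $c_i$ consists of two arcs between two crossings, so both crossings give the same $P_i$. The two curves through a crossing give different pairings. A set of four elements has three pairings. Thus
$$ W(e)=P_0P_1\cdots P_r $$
is a word in three letters without equal neighbours.

The letters $P_0$ and $P_r$ depend only on the chord diagram and the tree. Indeed, if $c_0$ is a branch, then $P_0$ pairs the sectors adjacent to the same half of it. If $c_0$ is a circle, it has at least three crossings, so its two arcs starting at $c_0\cap c_1$ lead to different crossings. Then $P_0$ pairs the sectors whose routes contain the same second edge at $c_0$.

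Blowing up $c_{i-1}\cap c_i$ creates no tail and inserts the third letter between $P_{i-1}$ and $P_i$. A word obtained by a sequence of such insertions is a \emph{refinement}.

\begin{Lemma}\label{L:word}
Two words in three letters, of length at least two and without equal neighbours, have a common refinement if they have the same first letter and the same last letter.
\end{Lemma}

\begin{proof}
A refinement is given by a finite binary tree of insertions in each gap of the word. Taking unions of these trees we see that two refinements of one word have a common refinement. Hence having a common refinement is an equivalence relation $\sim$.

In a shortest word of a class no three consecutive letters are all different, so two letters alternate. Denote the letters by $\alpha,\beta,\gamma$. Since
$$ \alpha\beta\alpha\beta\sim\alpha\gamma\beta\alpha\beta\sim\alpha\gamma\alpha\beta\sim\alpha\gamma\beta\sim\alpha\beta, $$
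a shortest word has the form $\alpha\beta$ or $\alpha\beta\alpha$. It remains to note that $\alpha\beta\alpha\sim\alpha\gamma\beta\alpha\sim\alpha\gamma\alpha$.
\end{proof}

\begin{Theorem}\label{Th:glue}
Let $Z$, $Z'$ be curves with at least two branches, resolved without tails in models $M$, $M'$. Every isomorphism of their chord diagrams which induces an isomorphism $T(Z)\to T(Z')$ is realized by a blow-analytic homeomorphism.
\end{Theorem}

\begin{proof}
The isomorphism identifies the sectors, their routes, the sets $Q(e)$, and the first and last letters of the words $W(e)$. By Lemma~\ref{L:word} we can blow up crossings in both models until corresponding words are equal. Then the dual graphs are identified too.

The boundary of a sector is divided into segments labelled by the vertices of its route in the dual graph. The corners between them are labelled by the edges. The surface $M$ is recovered by gluing the segments in pairs. Let a segment of a sector $s$ have label $c$ and end at a corner with label $q$, and let $e$ be the edge of $T(Z)$ containing $q$. The letter of $c$ in $W(e)$ pairs $s$ with a sector $\bar s$. Our segment is glued to the segment of $\bar s$ with label $c$, so that the corners with label $q$ match.

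This rule is the same for $M$ and $M'$. Choose a homeomorphism $D\to D'$ matching the corresponding crossings and arcs. Lift it to the boundaries of the sectors and extend it over collars. The extensions glue to a homeomorphism of germs $(M,D)\to(M',D')$ which induces the given bijection of half-branches. By Lemma~\ref{L:an} we may replace it by an analytic isomorphism. The latter induces the required blow-analytic homeomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:main}}
Analytic arcs lift through blow-ups, so \textbf{(i)} implies \textbf{(ii)}.

Let $h$ be as in \textbf{(ii)}. By Corollary~\ref{C:inv} it maps the empty mirrors of $X$ bijectively onto those of $Y$. It maps the two intervals of half-branches of a mirror onto the two intervals of its image. So by Lemma~\ref{L:white} we may take $\widehat Y=h(\widehat X)$. Then $h$ induces an isomorphism of the coloured chord diagrams and, by Corollary~\ref{C:inv}, of the trees. This gives \textbf{(iii)}.

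Suppose that an isomorphism $\Delta(X)\to\Delta(Y)$ is given. Choose $\widehat X$ and $\widehat Y$ as in Corollary~\ref{C:tail}. By Theorem~\ref{Th:glue} the isomorphism is realized by a blow-analytic homeomorphism. It preserves colours, so it maps $X$ onto $Y$. This gives \textbf{(i)} and the last assertion of the theorem.

\subsection{Proof of Theorem~\ref{Th:real}}
Take $\widehat X$ and its model from Corollary~\ref{C:tail}. Every edge lies on exactly four routes, which is (A1). The two blocks beyond an edge at $v$ consist of the half-branches ending in the two arcs of the corresponding direction. A mirror at $v$ belongs to a crossing, hence to an edge at $v$, because there are no tails. Now (A2) and (A3) follow from Lemma~\ref{L:mirror}(a). The converse is proved in two steps.

\medskip
\textbf{Claim~1.} Every uncoloured diagram satisfying (A1) and (A2) consists of the chord diagram and the tree of a curve $Z$ which has a resolution without tails.

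\smallskip
\textit{Proof.} We use induction on the number of chords. Two crossing chords are realized by $xy=0$. Otherwise some inner vertex $v$ carries two leaves, and one of them, say $b$, is not the centre of a star. Read along the circle, a clique has the form $a_1\cdots a_da_1\cdots a_d$ and a star has the form $c\,a_1\cdots a_{d-1}\,c\,a_{d-1}\cdots a_1$. So there are two other edges $e$, $e'$ at $v$ such that in $\Delta_v$ each end of $b$ lies between an end of $e$ and an end of $e'$.

Delete $b$, and suppress $v$ if its valence becomes two. What is left of $\Delta_v$ is a clique, a star or a pair of crossing chords. Hence no block of a remaining edge at $v$ disappears. If a block of any other edge contains an end of $b$, it contains one of these blocks, so it survives as well. Thus the smaller diagram satisfies (A1) and (A2). Realize it by induction. The ends of $b$ have to be placed in two different sectors $s$, $\bar s$ whose routes contain $e$ and $e'$.

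If $v$ was not suppressed, then $s$ and $\bar s$ lie on the two sides of the unique arc of the circle $v$ which joins the crossings of $e$ and $e'$ and contains no other crossing. Take for $b$ a curvette crossing this arc.

If $v$ was suppressed, then $e$ and $e'$ form one edge, and $\{s,\bar s\}$ is a pair of one of its three pairings. After blowing up crossings all three letters occur at inner places of its word, since $\alpha\beta$ has the refinement $\alpha\beta\gamma\alpha\beta$. So some inner circle of the chain has an arc with sides $s$ and $\bar s$. Take for $b$ a curvette crossing this arc. In both cases we get the required diagram and no tails.

\medskip
\textbf{Claim~2.} Let $Z$ realize an admissible diagram as in Claim~1, and let $X$ be the union of its black branches. Then $\Delta(X)$ is the given diagram.

\smallskip
\textit{Proof.} By (A3) each inner vertex carries at most one white leaf. On each side of an edge joining two inner vertices some vertex carries two leaves, hence a black one. So $X$ has at least two branches, and all inner vertices lie on its trunk.

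Let $w$ be a white leaf at $v$. The star $\Delta_v$ has two chords which do not cross, and $w$ crosses both. By Lemma~\ref{L:mirror}(a) the direction of $w$ is a mirror. It is an empty mirror of $X$. The chord of $w$ crosses chords of $\Delta_v$, so its halves end in different arcs of the mirror. Since $Z$ has no tails, every tail of $X$ is met by one of the white branches. By Lemma~\ref{L:white} we may take $\widehat X=Z$. This proves the claim and Theorem~\ref{Th:real}.

\section{Relation with known results}
Koike and Parusi\'nski \cite{KP} classified analytic \emph{functions} of two real variables up to blow-analytic equivalence, by means of a real version of the Kuo--Lu tree. A homeomorphism relating two functions preserves Puiseux exponents and contact orders. One relating only their zero sets need not, as the theorem of Kobayashi and Kuo shows, so that classification does not give ours.

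In \cite{KK} a homeomorphism $h$ is called blow-analytic if the components of $h$ and of $h^{-1}$ become analytic after blow-ups. Such maps are arc-analytic. By Theorem~\ref{Th:main} this definition leads to the same classes as the one used here.

The invariant $\mu'$ of Kobayashi and Valle is the corank over $\bZ/2$ of the intersection matrix of the circles outside the trunk. By Lemma~\ref{L:mirror}(b) it equals the number of white chords. For two branches Kobayashi showed that it determines the weighted dual graph up to blow-ups and contractions (see \cite{V1}). Example~\ref{Ex:2} and Theorem~\ref{Th:count}(b) show that it determines the blow-analytic class exactly when $\mu'\leq2$. Valle \cite{V1} proved that each standard form of a dual graph corresponds to finitely many classes. Her thesis \cite{V2} also treats four branches and brings chord diagrams into the problem.

The chord diagrams of analytic curves were characterized by Ghys and Simon \cite{Gh}, \cite{GS} and enumerated by Simon \cite{Si}. Assembling diagrams from cliques and stars along a tree, and counting them recursively, comes from these works and from Cunningham's split decomposition \cite{Cu}. There the reduced tree is determined by the chord diagram. Here the tree and the white chords are additional invariants of the curve, and Theorem~\ref{Th:main} says that there are no others.

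\end{document}
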